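\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\mult}{mult}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\OO{\mathcal{O}}
\newcommand\HH{\mathrm{H}}
\newcommand\Abar{\overline{A}}
\newcommand\Cbar{\overline{C}}
\newcommand\Lbar{\overline{L}}

\title[Hypersurfaces in abelian schemes]{Finiteness of smooth hypersurfaces in abelian schemes via Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Javanpeykar and Mathur showed that an ample linear system on an abelian scheme of relative dimension at least four over a finitely generated domain of characteristic zero has only finitely many smooth members. We give a short deduction of this theorem from the number field case, due to Lawrence and Sawin. Over a complex curve, a smooth member of large height would give a cyclic cover with more square-integrable forms than its Betti numbers allow. The resulting height bound lets us conclude by specialization.
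\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

Finiteness theorems over number fields are expected to remain true over all finitely generated fields of characteristic zero. This note concerns one instance, the Shafarevich conjecture for hypersurfaces in an abelian variety, which Lawrence and Sawin proved over number fields \cite{LS}.

Following \cite{JM}, we call a normal $\ZZ$-finitely generated domain of characteristic zero an \emph{arithmetic ring}. Let $A$ be an abelian scheme over an integral base $S$ with function field $K$. A \emph{smooth hypersurface} in $A$ is an effective Cartier divisor $X\subset A$ which is smooth over $S$. It \emph{represents} $\mathcal{L}\in\Pic(A_K)$ if $\OO_{A_K}(X_K)\cong\mathcal{L}$. Being flat over $S$, such an $X$ is determined by $X_K$. Our aim is a simple proof of the following theorem of Javanpeykar and Mathur \cite[Theorem~1.1]{JM}.

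\begin{theorem}[Main Result]\label{thm:main}
Let $A$ be an abelian scheme of relative dimension $g\geq 4$ over an arithmetic ring $R$, and let $K$ be the fraction field of $R$. Then every ample $\mathcal{L}\in\Pic(A_K)$ is represented by only finitely many smooth hypersurfaces in $A$.
\end{theorem}

When $A$ and $\mathcal{L}$ come from a number field, this was shown by Javanpeykar and Litt \cite[Theorem~1.2]{JL}, using period maps and Deligne's finiteness theorem for monodromy representations. For general $A$, the proof in \cite{JM} constructs a finite \'etale atlas of a moduli stack of hypersurfaces and maps it quasi-finitely to the stack of canonically polarized varieties. It then applies the persistence theorem of Javanpeykar--Sun--Zuo \cite{JSZ} and a Chevalley--Weil theorem for stacks. The persistence theorem in turn rests on the boundedness theorem of Kov\'acs--Lieblich \cite{KL} and on a rigidity theorem proved with Viehweg--Zuo Higgs bundles.

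We use none of these results. Like the earlier proofs, ours starts from the theorem of Lawrence and Sawin, which is the case $\dim R=1$. The passage to general $R$ is an induction based on the following statement, which we prove directly.

\begin{theorem}\label{thm:fibres}
Let $A$ be an abelian scheme of relative dimension $g\geq 1$ over a smooth connected complex curve $C$, and let $\mathcal{L}$ be an ample line bundle on its generic fibre. There is an integer $n_0$ such that two distinct smooth hypersurfaces in $A$ representing $\mathcal{L}$ have the same fibre over at most $n_0$ points of $C(\CC)$.
\end{theorem}

\subsection*{Outline of proof}
A hypersurface $X$ as in Theorem \ref{thm:fibres} is given by an equation $F=\sum a_is_i$, where the $s_i$ are fixed sections and $(a_0:\dots:a_r)$ is a map from $C$ to $\PP^r$. The degree of this map is the \emph{height} of $X$, and the point is to bound it. There are four steps.
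\begin{enumerate}
\item On a fixed compactification of $A$, the multiplicities of $F$ are smaller than an integer $m$ independent of $X$. Hence $|F|^{-2/m}$ is integrable.
\item After pulling back along multiplication by $m$, we can extract an $m$-th root $y$ of $F$. This gives a cover $Y\to A$. As $X$ is smooth over $C$, the map $Y\to C$ is a fibre bundle, and the Betti numbers of $Y$ are bounded independently of $X$.
\item Dividing by $y$ produces square-integrable forms of top degree on $Y$, and their number grows linearly with the height. Such forms inject into cohomology, so the height is bounded.
\item Hypersurfaces of bounded height are determined by finitely many of their fibres. Theorem \ref{thm:main} follows by induction on the transcendence degree of $K$.
\end{enumerate}

Apart from \cite{LS} and textbook material, we need only resolution of singularities and the fact that logarithmic forms inject into cohomology. In Section \ref{sec:vary}, which is not needed for Theorem \ref{thm:main}, we also recover the version in \cite{JM} in which the ambient abelian scheme varies.

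The individual ideas have precedents. Controlling a degree by comparing holomorphic forms with topological invariants goes back to the work of Parshin \cite{Par} and Faltings \cite{FalAr} on the geometric Shafarevich conjecture. Cyclic covers and integrability thresholds are basic to the height bounds of Viehweg and Zuo \cite{VZ}, and much more general bounds for families of pairs have recently been obtained by Shentu \cite{Sh} using variations of Hodge structure. Cyclic covers branched along hypersurfaces in abelian varieties also appear in \cite{JLM}. Specialization arguments as in step (4) are used by Martin-Deschamps \cite{MD} and Javanpeykar \cite{Jav}. The observation made here is that on an abelian scheme the cover can be chosen with no new singular fibres, so that a single Betti number bounds the height.

\section{Multiplicities and square-integrable forms}

We work over $\CC$ in this section and the next. Pullbacks of line bundles and sections from a base curve are left out of the notation. The first lemma is a generalized Wronskian argument, familiar from Roth's lemma.

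\begin{lemma}\label{lem:mult}
Let $V\to\Cbar$ be a morphism with connected fibres from a smooth projective variety onto a smooth projective curve. Let $s_0,\dots,s_r$ be sections of a line bundle $\Lbar$ on $V$ whose restrictions to a general fibre are linearly independent. Then there is an integer $\mu$ with the following property. For every line bundle $M$ on $\Cbar$ and all $a_0,\dots,a_r\in\HH^0(\Cbar,M)$ without a common zero, the section $F=\sum a_is_i$ of $\Lbar\otimes M$ has multiplicity at most $\mu$ at every point of $V$.
\end{lemma}

\begin{proof}
It suffices to find a bound on each nonempty affine open $U\subset V$ on which $\Lbar$ is trivial, so we regard the $s_i$ as functions on $U$. Take a point $x_0\in U$ on a general fibre, and functions $z_1,\dots,z_g\in\OO(U)$ which restrict to local coordinates on that fibre at $x_0$. Let $\partial_1,\dots,\partial_g$ be the $\CC(\Cbar)$-linear derivations of $\CC(V)$ dual to $dz_1,\dots,dz_g$. They are regular at $x_0$. The Taylor series of the $s_i$ along the fibre are linearly independent, so there are multi-indices $\alpha_0,\dots,\alpha_r$ such that $\det(\partial^{\alpha_j}s_i)$ does not vanish at $x_0$.

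Invert this matrix and clear denominators. We obtain a nonzero $w\in\OO(U)$ and differential operators $P_0,\dots,P_r$, regular on $U$ and linear over $\CC(\Cbar)$, such that
\[
P_j(s_i)=\delta_{ij}\,w.
\]
Let $k$ bound their orders. These choices do not involve the $a_i$.

Now let $x\in U$, and trivialize $M$ near the image of $x$. Some $a_j$ is a unit there, and $P_j(F)=a_jw$. An operator of order at most $k$ lowers multiplicities by at most $k$, so $\mult_xF\leq k+\mult_xw$. Finally, $\mult_xw$ is bounded on $U$, because it is finite and upper semicontinuous for the Zariski topology.
\end{proof}

The next lemma is well known; see \cite{Sko} or \cite[Proposition~9.5.13]{Laz}.

\begin{lemma}\label{lem:int}
If a holomorphic function $f$ has multiplicity $k<m$ at $0\in\CC^n$, then $|f|^{-2/m}$ is integrable near $0$.
\end{lemma}

\begin{proof}
We may assume $k\geq1$. In suitable coordinates $(z,z')\in\CC\times\CC^{n-1}$, Weierstrass preparation writes $f$ as a unit times $\prod_{i=1}^k(z-\zeta_i)$, where the roots $\zeta_i$ depend on $z'$. Comparing with the nearest root gives
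\[
\prod_i|z-\zeta_i|^{-2/m}\leq\sum_i|z-\zeta_i|^{-2k/m}.
\]
Since $2k/m<2$, the integral of the right side over a disc in $z$ is bounded independently of $z'$. Now integrate over $z'$.
\end{proof}

For a form $\eta$ of type $(n,0)$ on an $n$-dimensional complex manifold, we write $|\eta|^2=i^{n^2}\eta\wedge\overline{\eta}$.

\begin{lemma}\label{lem:betti}
Let $Y$ be a smooth quasi-projective variety of dimension $n$. The regular algebraic $n$-forms $\eta$ on $Y$ with $\int_Y|\eta|^2<\infty$ form a vector space of dimension at most $b_n(Y)$.
\end{lemma}

\begin{proof}
Choose a smooth projective compactification $\overline{Y}$ whose boundary $D$ has normal crossings. A pole along a component of $D$ would make the integral diverge, so each such $\eta$ lies in $\HH^0(\overline{Y},\Omega^n)$. By \cite[3.2.13 and 3.2.14]{Del}, even the larger space $\HH^0(\overline{Y},\Omega^n(\log D))$ injects into $\HH^n(Y,\CC)$.
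\end{proof}

\section{Boundedness of the height}

Let $\pi\colon A\to C$ and $\mathcal{L}$ be as in Theorem \ref{thm:fibres}, and let $\mathcal{S}$ be the set of smooth hypersurfaces representing $\mathcal{L}$. Removing finitely many points from $C$ does not affect the truth of that theorem. We may therefore assume that $C$ is affine, that $\mathcal{L}$ extends to a relatively ample line bundle $L$ which is trivial along the zero section, and that $\pi_*L$ is free with basis $s_0,\dots,s_r$. An ample line bundle on an abelian variety has nonzero sections and no higher cohomology \cite[\S16]{Mum}. In particular, the $s_i$ restrict to a basis of $\HH^0(A_t,L_t)$ for every $t\in C$.

Let $\Cbar$ be the smooth completion of $C$, let $\gamma$ be its genus, and let $\Sigma=\Cbar\setminus C$, viewed as a nonzero reduced divisor. By resolution of singularities, $\pi$ extends to a morphism $\Abar\to\Cbar$ with $\Abar$ smooth and projective, such that $A$ is the preimage of $C$. Extend $L$ to a line bundle $\Lbar$ on $\Abar$. After twisting $\Lbar$ by a multiple of $\Sigma$, the $s_i$ extend to sections of $\Lbar$.

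The generic fibre of $X\in\mathcal{S}$ is a point of $|\mathcal{L}|=\PP^r(\CC(C))$, that is, a morphism $\Cbar\to\PP^r$. This morphism is given by a line bundle $M$ on $\Cbar$ and sections $a_0,\dots,a_r$ of $M$ without a common zero. Put
\[
h(X)=\deg M,\qquad F=\sum a_is_i\in\HH^0(\Abar,\Lbar\otimes M).
\]
The section $F$ vanishes identically on no fibre over $C$, so its divisor on $A$ is exactly $X$.

\begin{proposition}\label{prop:height}
The height $h$ is bounded on $\mathcal{S}$.
\end{proposition}

\begin{proof}
\emph{Step 1: choices independent of $X$.}
Let $\mu$ be given by Lemma \ref{lem:mult} for $V=\Abar$, and fix an odd integer $m>\max(\mu,1)$. Multiplication $[m]\colon A\to A$ is finite \'etale. Since $L$ is trivial along the zero section, the theorem of the cube \cite[\S6]{Mum} gives
\[
[m]^*L\cong N^m,\qquad\text{where } N=L^{(m+1)/2}\otimes[-1]^*L^{(m-1)/2}.
\]
The line bundle $\omega_A\otimes N$ is ample on the generic fibre, and $C$ is affine. We can thus fix a nonzero $G\in\HH^0(A,\omega_A\otimes N)$.

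Extend $[m]$ by normalization to a finite morphism $\nu\colon B\to\Abar$, with $B$ a normal projective variety. Since $[m]$ is \'etale, $G^m$ is a section of $[m]^*(\omega_A^m\otimes L)$. On $B$ it can have poles only over $\Sigma$, so there is an integer $c\geq0$ with
\begin{equation}\label{eq:G}
G^m\in\HH^0\bigl(B,\ \nu^*(\omega_{\Abar}^m\otimes\Lbar)\otimes\OO(c\Sigma)\bigr).
\end{equation}
Finally, fix points $p\in\Sigma$ and $t\in C(\CC)$.

\smallskip
\emph{Step 2: the cover.}
Let $X\in\mathcal{S}$, with $M$ and $F$ as above. As $\Pic^0(\Cbar)$ is divisible, there are a line bundle $Q$ on $\Cbar$ and an integer $0\leq e<m$ such that
\begin{equation}\label{eq:Q}
M\cong Q^m\otimes\OO(c\Sigma+ep).
\end{equation}
Over $C$ this identifies $M$ with $Q^m$, so $[m]^*F$ is a section of $(N\otimes Q)^m$ on $A$. Let $\rho\colon Y\to A$ be the cyclic cover defined in the total space of $N\otimes Q$ by
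\[
y^m=[m]^*F.
\]
Its branch divisor $[m]^{-1}X$ is smooth over $C$. Hence $Y\to C$ is smooth and projective, and it is a topological fibre bundle by Ehresmann's theorem.

The fibre $Y_t$ is the cover $y^m=[m]^*\sigma$ of $A_t$ for some $\sigma\in\HH^0(A_t,L_t)$ with smooth zero divisor. Such $\sigma$ form a Zariski open, hence connected, subset of a vector space, over which these covers form a smooth proper family. By Ehresmann's theorem again, the Betti numbers of $Y_t$ do not depend on $X$. Since $C$ has the homotopy type of a wedge of $b_1(C)$ circles, the Leray spectral sequence gives
\begin{equation}\label{eq:beta}
b_{g+1}(Y)\leq\beta:=b_{g+1}(Y_t)+b_1(C)\,b_g(Y_t),
\end{equation}
and $\beta$ is independent of $X$.

\smallskip
\emph{Step 3: the forms.}
For $\phi\in\HH^0(\Cbar,Q)$, consider
\[
\eta_\phi=\rho^*(\phi\,G)/y.
\]
The twists by $N\otimes Q$ cancel, so this is a rational $(g+1)$-form on $Y$. It is regular, because the Jacobian of $\rho$ is locally a unit times $y^{m-1}$. The map $\phi\mapsto\eta_\phi$ is linear and injective.

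We claim that $\eta_\phi$ is square-integrable. Choose hermitian metrics on $\omega_{\Abar}$ and on $\Lbar\otimes M$. The first defines a volume form $dV$ on $\Abar$, equal to $|\theta|^2/\|\theta\|^2$ for any local generator $\theta$ of $\omega_{\Abar}$. Let $\tau=[m]\circ\rho\colon Y\to A$, a finite morphism. Where $y\neq0$ we have $\eta_\phi^m=\rho^*(\phi^mG^m)/\tau^*F$, and therefore
\[
|\eta_\phi|^2=\rho^*\|\phi^mG^m\|^{2/m}\cdot\tau^*\bigl(\|F\|^{-2/m}\,dV\bigr).
\]
By \eqref{eq:G} and \eqref{eq:Q}, $\phi^mG^m$ is a regular section of $\nu^*(\omega_{\Abar}^m\otimes\Lbar\otimes M)$ on the compact space $B$. So the first factor is bounded. The second factor has integral $\deg\tau\cdot\int_{\Abar}\|F\|^{-2/m}dV$. This is finite by Lemma \ref{lem:int}, because $\Abar$ is compact and $F$ has multiplicity less than $m$ at every point. The claim follows.

Lemma \ref{lem:betti} and \eqref{eq:beta} now give $h^0(\Cbar,Q)\leq\beta$. By Riemann--Roch, $\deg Q\leq\beta+\gamma-1$, and \eqref{eq:Q} yields
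\[
h(X)<m(\beta+\gamma)+c\deg\Sigma.
\]
The right side does not depend on $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fibres}]
Let $X\neq X'$ be elements of $\mathcal{S}$, given by $(M,a_i)$ and $(M',a_i')$. Some minor $a_ia_j'-a_ja_i'$ is a nonzero section of $M\otimes M'$, and it vanishes at every $t\in C(\CC)$ with $X_t=X'_t$. There are thus at most $h(X)+h(X')$ such points, and Proposition \ref{prop:height} bounds this number.
\end{proof}

\section{Proof of Main Theorem}

The arithmetic input is the following result \cite[Theorem~1.1]{LS}.

\begin{theorem}[Lawrence--Sawin]\label{thm:LS}
Let $K$ be a number field, $S$ a finite set of finite places of $K$, and $A$ an abelian scheme of relative dimension at least four over $\OO_{K,S}$. Up to translation, only finitely many hypersurfaces in $A_K$ with a given ample N\'eron--Severi class have smooth closure in $A$.
\end{theorem}

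\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove the statement for all $\ZZ$-finitely generated domains $R$ of characteristic zero, normal or not, by induction on the transcendence degree $n$ of $K$ over $\QQ$.

Let $\mathcal{S}$ be the set of smooth hypersurfaces representing $\mathcal{L}$. Its elements are determined by their generic fibres, so we are free to invert a nonzero element of $R$. We may thus assume that $R$ is smooth over $\ZZ$ and that $\mathcal{L}$ extends to a relatively ample line bundle $L$ on $A$. Then $A$ is regular with integral fibres, so a line bundle on $A$ which is trivial on $A_K$ comes from $\Spec R$. Consequently, for $X\in\mathcal{S}$, the line bundles $\OO_A(X)$ and $L$ are isomorphic on \emph{every} fibre of $A\to\Spec R$.

If $n=0$, then $R$ is a ring of $S$-integers. Only finitely many translations preserve the class of the ample line bundle $\mathcal{L}$, so $\mathcal{S}$ is finite by Theorem \ref{thm:LS}.

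Let $n\geq1$. Choose algebraically independent elements $x_1,\dots,x_{n-1}\in R$, put $k=\QQ(x_1,\dots,x_{n-1})$, and embed $k$ into $\CC$. The spectrum of the localization $R\otimes_{\ZZ[x_1,\dots,x_{n-1}]}k$ is a smooth integral curve $C_0$ over $k$. Let $C$ be a connected component of $C_0\times_k\CC$. The morphism $C\to\Spec R$ is dominant, so the map $X\mapsto X_C$ is injective on $\mathcal{S}$.

Let $n_0$ be given by Theorem \ref{thm:fibres} for $A_C$ and the pullback of $\mathcal{L}$. Choose distinct points $t_0,\dots,t_{n_0}\in C(\CC)$ which are algebraic over $k$, and let $\mathfrak{p}_j\in\Spec R$ be the image of $t_j$. The ring $R_j=R/\mathfrak{p}_j$ is a finitely generated domain whose fraction field is finite over $k$, and so has transcendence degree $n-1$. For $X\in\mathcal{S}$, the smooth hypersurface $X_{R_j}\subset A_{R_j}$ represents the restriction of $L$ to the generic fibre. By induction, there are only finitely many possibilities for $X_{R_j}$, and hence for the fibre of $X_C$ over $t_j$. By Theorem \ref{thm:fibres}, these $n_0+1$ fibres determine $X$. Thus $\mathcal{S}$ is finite.
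\end{proof}

\subsection{Varying the abelian scheme}\label{sec:vary}
In \cite{JM}, Theorem \ref{thm:main} is derived from the finiteness of the set of isomorphism classes of $R$-points of a moduli stack. For completeness, we show that this finiteness follows in turn from Theorem \ref{thm:main}. We use three classical facts about an arithmetic ring $R$ with fraction field $K$.
\begin{enumerate}
\item[(a)] Up to isomorphism, only finitely many polarized abelian varieties over $K$ of given dimension and degree extend to abelian schemes over $R$ \cite{FalCo}.
\item[(b)] The scheme $\Spec R$ has only finitely many finite \'etale covers of a given degree \cite{FalCo,HaHi}.
\item[(c)] A homomorphism between the generic fibres of two abelian schemes over $R$ extends over $R$ \cite[Proposition~I.2.7]{FC}.
\end{enumerate}

\begin{corollary}
Fix $g\geq4$, $d\geq1$ and an arithmetic ring $R$. Consider pairs $(P,D)$, where $P$ is a torsor under an abelian scheme of relative dimension $g$ over $R$, and $D\subset P$ is a relatively ample effective Cartier divisor, smooth over $R$, with $h^0(P_K,\OO(D_K))=d$. These pairs fall into finitely many $R$-isomorphism classes.
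\end{corollary}

\begin{proof}
The divisor $D$ induces a polarization $\lambda\colon A\to A^\vee$, with kernel of order $d^2$, on the abelian scheme $A$ acting on $P$. By (a) and (c), we may fix $(A,\lambda)$.

We first reduce to counting classes over a finite extension of $K$. Given two pairs, the $A$-equivariant isomorphisms $f\colon P\to P'$ form an $A$-torsor. The map $f\mapsto\OO(f^*D'-D)$ to $\Pic^0_{P/R}=A^\vee$ is equivariant through $\lambda$. Its fibre $I$ over $0$ is a torsor under $\ker\lambda$. So $I$ is finite over $R$, and $I(K)=I(R)$ by normality. Any isomorphism $(P,D)_K\to(P',D')_K$ becomes a point of $I(K)$ once the action on $P'$ is twisted by an automorphism of $(A,\lambda)_K$. Such automorphisms form a finite group and extend over $R$ by (c). It follows that pairs which are isomorphic over $K$ are isomorphic over $R$. The same description shows that the automorphism group of a pair over any extension of $K$ is finite. Since $\HH^1$ of a finite group with finite coefficients is finite, it suffices to prove that there are finitely many classes over a single finite Galois extension $K'/K$.

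For a point $p$ of $P$, let $L_p$ be the pullback of $\OO(D)$ along $a\mapsto a+p$. The map $P\to A^\vee$, $p\mapsto L_p\otimes[-1]^*L_p^{-1}$, is equivariant through $2\lambda$. Its fibre $Z$ over $0$ is therefore finite over $R$, and \'etale of degree $4^gd^2$ over $R[1/2d]$. By (b) for $R[1/2d]$, there is a finite Galois extension $K'/K$, independent of $(P,D)$, over which $Z$ has a point. This point extends to the normalization $R'$ of $R$ in $K'$, which is an arithmetic ring. It identifies $(P,D)_{R'}$ with $(A_{R'},X)$, where $X$ is a smooth hypersurface representing a symmetric line bundle on $A_{K'}$ that induces $\lambda$. Any two such line bundles differ by a $2$-torsion point of $A^\vee$, so there are at most $4^g$ of them. Theorem \ref{thm:main} over $R'$ now leaves only finitely many possibilities for $X$.
\end{proof}

\begin{thebibliography}{JLM22}

\bibitem[Del71]{Del} P.~Deligne, \emph{Th\'eorie de Hodge, II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

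\bibitem[Fal83]{FalAr} G.~Faltings, \emph{Arakelov's theorem for abelian varieties}, Invent. Math. \textbf{73} (1983), 337--347.

\bibitem[Fal84]{FalCo} G.~Faltings, \emph{Complements to Mordell}, Chapter VI of \emph{Rational points} (Bonn, 1983/1984), Vieweg, 1984.

\bibitem[FC90]{FC} G.~Faltings and C.-L.~Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem[HH09]{HaHi} S.~Harada and T.~Hiranouchi, \emph{Smallness of fundamental groups for arithmetic schemes}, J. Number Theory \textbf{129} (2009), 2702--2712.

\bibitem[Jav21]{Jav} A.~Javanpeykar, \emph{Arithmetic hyperbolicity: automorphisms and persistence}, Math. Ann. \textbf{381} (2021), 439--457.

\bibitem[JL]{JL} A.~Javanpeykar and D.~Litt, \emph{Integral points on algebraic subvarieties of period domains: from number fields to finitely generated fields}, arXiv:1907.13536.

\bibitem[JLM22]{JLM} A.~Javanpeykar, D.~Loughran and S.~Mathur, \emph{Good reduction and cyclic covers}, J. Inst. Math. Jussieu (2022), doi:10.1017/S1474748022000457.

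\bibitem[JM22]{JM} A.~Javanpeykar and S.~Mathur, \emph{Smooth hypersurfaces in abelian varieties over arithmetic rings}, Forum Math. Sigma \textbf{10} (2022), e97.

\bibitem[JSZ]{JSZ} A.~Javanpeykar, R.~Sun and K.~Zuo, \emph{The Shafarevich conjecture revisited: finiteness of pointed families of polarized varieties}, arXiv:2005.05933.

\bibitem[KL10]{KL} S.~Kov\'acs and M.~Lieblich, \emph{Boundedness of families of canonically polarized manifolds: a higher dimensional analogue of Shafarevich's conjecture}, Ann. of Math. (2) \textbf{172} (2010); erratum, \textbf{173} (2011).

\bibitem[Laz04]{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry, II}, Springer, 2004.

\bibitem[LS25]{LS} B.~Lawrence and W.~Sawin, \emph{The Shafarevich conjecture for hypersurfaces in abelian varieties}, Ann. of Math. (2) \textbf{202} (2025), 857--1000.

\bibitem[MD85]{MD} M.~Martin-Deschamps, \emph{Conjecture de Shafarevich pour les corps de fonctions sur $\QQ$}, Ast\'erisque \textbf{127} (1985).

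\bibitem[Mum70]{Mum} D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[Par68]{Par} A.~N.~Parshin, \emph{Algebraic curves over function fields, I}, Math. USSR Izv. \textbf{2} (1968), 1145--1170.

\bibitem[She26]{Sh} J.~Shentu, \emph{Arakelov inequality for families of pairs}, arXiv:2605.24323.

\bibitem[Sko72]{Sko} H.~Skoda, \emph{Sous-ensembles analytiques d'ordre fini ou infini dans $\CC^n$}, Bull. Soc. Math. France \textbf{100} (1972), 353--408.

\bibitem[VZ01]{VZ} E.~Viehweg and K.~Zuo, \emph{On the isotriviality of families of projective manifolds over curves}, J. Algebraic Geom. \textbf{10} (2001), 781--799.

\end{thebibliography}

\end{document}
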